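\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hypothesis}{Hypothesis $(H_\kappa)$}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\LL}{\mathscr L}
\newcommand{\MM}{\mathscr M}
\newcommand{\RR}{\mathscr R}
\newcommand{\qf}{\mathfrak f}
\newcommand{\ca}{\mathfrak a}
\newcommand{\cb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fS}{\mathfrak S}
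\newcommand{\eps}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\df}{\mathop{}\!\mathrm d}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}

\title[The error term in limit theorems for cuspidal orbits]{The error term in limit theorems for cuspidal orbits on Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a cofinite Fuchsian group with cusps, and let $\qf$ be a quantum modular form of weight $0$ whose period functions are locally $\kappa$-H\"older. Under moment conditions, Bettin, Drappeau and Lee found an asymptotic formula for the characteristic function of $\qf$ on the cusps of denominator at most $Q$. Its error term is $O(Q^{-\delta})$ for an unspecified $\delta>0$. We prove this formula, with no moment condition, for every
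$$\delta<\min(2\kappa,\ 2-2s_1,\ 2/3),$$
where $s_1(1-s_1)$ is the spectral gap of the Laplacian on $\Gamma\backslash\HH$. For every $\Gamma$ and every $\kappa\le1/3$, this range is optimal up to its endpoint.

We also give a necessary and sufficient condition for the existence of a limit law, confirming an expectation of the same authors. For arbitrary additive costs of Euclid's algorithm, we obtain the Baladi--Vall\'ee formula with error $O(Q^{-2/3+\eps})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rational $x\in(0,1)$ has a unique expansion $x=[0;a_1,\dots,a_n]$ with $a_n\ge2$. To a map $\phi:\Z_{>0}\to\R$ one attaches the cost $\qf(x)=\sum_j\phi(a_j)$, which for $\phi=1$ counts the steps of Euclid's algorithm. Let $\E_Q$ be the average over those $x$ of denominator at most $Q$. After Hensley's central limit theorem \cite{Hen94}, Baladi and Vall\'ee \cite{BV} showed that if $\phi$ has logarithmic growth, then
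\begin{equation}\label{eq:qp}
\E_Q\big(e^{i\ip{t,\qf(x)}}\big)=\exp\big(U_1(t)\log Q+U_2(t)+O(Q^{-\delta})\big)\qquad(|t|\le t_0)
\end{equation}
for some $t_0,\delta>0$. This was extended to H\"older and heavy-tailed costs in \cite{BD}, and to skew products in \cite{LS}.

Bettin, Drappeau and Lee \cite[Theorem 1.3]{BDL} recently proved \eqref{eq:qp} for quantum modular forms of weight $0$, in the sense of Zagier \cite{Zag}, on cofinite Fuchsian groups with cusps. They require the period functions $\qf(\gamma x)-\qf(x)$ to be H\"older, with moment bounds on both their sup-norms and their H\"older norms. Central values of automorphic $L$-series are their main application \cite{BDL2}. In a different direction, Kim and Lee \cite{KL} have obtained central limit theorems with a fixed denominator in arithmetic cases.

Two questions about \eqref{eq:qp} remain. The first is the size of $\delta$. For Dedekind sums and modular symbols, $e^{it\qf}$ is essentially a multiplier system, and the spectral theory of a twisted Laplacian is available \cite{GS,Var,PR}. In general there is no such operator. The exponent then comes from Dolgopyat's method \cite{Dol}, and it is left unspecified. The second question is exactly when $\qf$ has a limit law. It is predicted in \cite[Remark 10.5]{BDL} that the answer parallels Gou\"ezel's theorem on Gibbs--Markov maps \cite[Theorem 1.5]{Gou}.

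Our answers can be summarized as follows.

\medskip
\emph{H\"older regularity of the period functions is by itself enough for \eqref{eq:qp}. Up to the threshold $2/3$, the best exponent $\delta$ is determined by the H\"older exponent and the first Laplace eigenvalue. The predicted criterion for limit laws is correct.}

\subsection{Orbits, denominators and a probability space}

Let $\Gamma\subset\PSL(2,\R)$ be discrete and cofinite, with a cusp at $\infty$. Elliptic elements are allowed. For each cusp $x$, choose $\fs_x\in\PSL(2,\R)$ with $\fs_x\infty=x$, such that $\gamma_x:z\mapsto\fs_x(\fs_x^{-1}z+1)$ generates the stabilizer of $x$. The denominator $q(x)$ is the absolute value of the lower left entry of $\fs_x$. Thus
\begin{equation}\label{eq:q}
q(\gamma x)^2=q(x)^2/\gamma'(x)\qquad(x,\gamma x\ne\infty).
\end{equation}
Fix a cusp $\cb$, and put $\Omega=\Gamma\cb\cap\R$ and $\Omega_Q=\{x\in\Omega:q(x)\le Q\}$. Let $\psi\in C_c^\infty(\R)$ be non-negative and non-zero. It is known \cite{Goo}, \cite[Theorem 3.8]{PR} that
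\begin{equation}\label{eq:count}
N(Q):=\sum_{x\in\Omega_Q}\psi(x)\sim\frac{Q^2}{\pi\vol(\Gamma\backslash\HH)}\int_\R\psi.
\end{equation}
We equip $\Omega_Q$ with the probability proportional to $\psi$, and write $\E_Q$ for its expectation. Define $s_1\in[\frac12,1)$ by $s_1(1-s_1)=\min(\frac14,\lambda_1)$, where $\lambda_1$ is the least non-zero eigenvalue of the Laplacian on $L^2(\Gamma\backslash\HH)$, or $\infty$ if there is none.

\subsection{Quantum modular forms}

Let $\Theta\subset\GL(d,\R)$ be a finite group. A multiplier system is a family of locally constant maps $\vth_\gamma:\R\smallsetminus\{\gamma^{-1}\infty\}\to\Theta$ such that $\vth_{\gamma_1\gamma_2}(x)=\vth_{\gamma_2}(x)\vth_{\gamma_1}(\gamma_2x)$ whenever both sides are defined. No mixing property is assumed. Let $0<\kappa\le1$ and $\qf:\Omega\to\R^d$.

\begin{hypothesis}
For each $\gamma\in\Gamma$ there is a locally $\kappa$-H\"older map $\phi_\gamma:\R\smallsetminus\{\gamma^{-1}\infty\}\to\R^d$ such that
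$$\vth_\gamma(x)\qf(\gamma x)=\qf(x)+\phi_\gamma(x)+O\big(q(x)^{-2\kappa}\big)$$
for $x\in\Omega$ in any compact subset of $\R\smallsetminus\{\gamma^{-1}\infty\}$. All constants may depend on $\gamma$ and on the compact set.
\end{hypothesis}

We call $\qf$ \emph{exact} if the error term vanishes. The error term is there to include examples such as Dedekind sums. The maps $\phi_\gamma$ are determined by $\qf$, so they satisfy the cocycle relation $\phi_{\gamma_1\gamma_2}=\phi_{\gamma_2}+\vth_{\gamma_2}\cdot\phi_{\gamma_1}\circ\gamma_2$.

\subsection{Main statements}

\begin{theorem}\label{th:main}
There is $s_*<1$, depending only on $\Gamma$ and $\vth$ and equal to $s_1$ when $\vth$ is trivial, with the following property. Suppose that $\qf$ satisfies $(H_\kappa)$ and that
$$0<\delta<\min\big(2\kappa,\ 2-2s_*,\ \tfrac23\big).$$
Then there are $t_0>0$ and continuous maps $U_1,U_2$ vanishing at $0$, such that \eqref{eq:qp} holds uniformly for $|t|\le t_0$ and $Q$ large.

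Moreover, for every $t\in\R^d$ and every $\delta<\min(2\kappa,\frac23)$, there are finitely many complex numbers $z_j$ and polynomials $P_j$ such that
$$\sum_{x\in\Omega_Q}\psi(x)e^{i\ip{t,\qf(x)}}=\sum_jQ^{2z_j}P_j(\log Q)+O_t(Q^{2-\delta}).$$
\end{theorem}

For congruence groups $s_1\le\frac12+\frac7{64}$ by \cite[Appendix 2]{Kim}, so with trivial multiplier the range is $\delta<\min(2\kappa,\frac23)$. In general, the first two constraints are necessary.

\begin{theorem}\label{th:opt}
Let $d=1$, let $\vth$ be trivial, and let $\kappa\le\frac12$. Suppose that $\delta>0$ is such that \eqref{eq:qp} holds, with suitable $t_0,U_1,U_2$, for every $\psi$ and every exact $\qf$ satisfying $(H_\kappa)$. Then
$$\delta\le\min(2\kappa,\ 2-2s_1),$$
and \eqref{eq:count} holds with the error term $O(Q^{2-\delta})$.
\end{theorem}

For every $\Gamma$ and every $\kappa\le\frac13$, the supremum of the admissible exponents is therefore exactly $\min(2\kappa,2-2s_1)$. We do not determine it when $\kappa>\frac13$ and $s_1<\frac23$. By the last assertion, passing $2/3$ for all groups would improve Good's error term $O(Q^{4/3})$ for the plain count of cusps \cite[Theorem 4]{Goo}. To our knowledge this is open.

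The proof attaches to $(\Gamma,\vth)$ an expanding Markov map $\cF$, whose inverse branches $h$ belong to $\Gamma$. Let $\E$ be the expectation for its absolutely continuous invariant probability. Put $\fd=\E(\log\cF')>0$, and define a random variable by $\Phi(hy)=\phi_h(y)$.

\begin{theorem}\label{th:laws}
Assume $(H_\kappa)$.
\begin{enumerate}[(a)]
\item For every $\eps>0$ and all small $t$,
$$\big|U_1(t)-2\fd^{-1}\E(e^{i\ip{t,\Phi}}-1)\big|\le\eps\,\E\big|e^{i\ip{t,\Phi}}-1\big|^2+O_\eps(|t|^2).$$
\item Suppose that $\E|\Phi|^2<\infty$, and let $\mu=2\fd^{-1}\E(\Phi)$. Then $(\qf-\mu\log Q)/\sqrt{\log Q}$ converges in law to a centred Gaussian. For $d=1$, its variance vanishes if and only if $\Phi-\frac\mu2\log\cF'=\chi\circ\cF-\chi$ for a H\"older map $\chi$, and in that case $\qf-\mu\log Q$ is tight.
\item Suppose that $d=1$ and $\E(\Phi^2)=\infty$. Let $Z_Q$ be a sum of $\lfloor2\fd^{-1}\log Q\rfloor$ independent copies of $\Phi$, and let $a_Q\in\R$ and $b_Q\to\infty$. Then $(\qf-a_Q)/b_Q$ converges in law if and only if $(Z_Q-a_Q)/b_Q$ does, and the limits agree.
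\end{enumerate}
\end{theorem}

In case (c), a non-degenerate limit law thus exists precisely when $\Phi$ lies in the domain of attraction of a stable law, possibly Gaussian.

Hypothesis $(H_\kappa)$ is the regularity required in the informal statement in the introduction of \cite{BDL}. The formal hypothesis there asks for regularity only along the branches of an induced Bowen--Series map, together with moment bounds, and neither hypothesis implies the other. Our method covers both.

\begin{theorem}\label{th:bdl}
Assume the hypotheses of \cite[Theorem 10.3]{BDL}, which is the precise form of \cite[Theorem 1.3]{BDL}, except for the moment condition on sup-norms. In the notation used there, we thus keep only $\sum_h\|h'\|_\infty\|\phi_h\|_{(\kappa_0)}^\lambda<\infty$. There are $\beta\in(0,\frac12]$ and $s_*<1$, independent of $\qf$, such that \eqref{eq:qp} holds for every
$$\delta<\min\Big(2\kappa_0,\ 2-2s_*,\ \frac{2}{\beta^{-1}+\max(1,(\kappa_0\lambda)^{-1})}\Big).$$
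Theorem \ref{th:laws} holds with the Markov map, the constant $\fd$ and the variable $\Phi$ of \cite{BDL}.
\end{theorem}

Here $\beta$ is any number in $(0,\frac12]$ such that $\sum_h\|h'\|_\infty^\sigma$ converges for $\sigma>1-\beta$. The last assertion confirms \cite[Remark 10.5]{BDL}. Since \eqref{eq:qp} determines $U_1$ and $e^{U_2}$, the expansions obtained in \cite{BDL} under a sup-norm moment apply to our maps as well.

\subsection{Applications}

\begin{corollary}\label{cor:euclid}
Let $\phi:\Z_{>0}\to\R^d$ be arbitrary, and let $\qf(x)=\sum_j\phi(a_j)$ on the rationals of $(0,1)$. Then \eqref{eq:qp} holds for every $\delta<\frac23$. If $d=1$ and $\phi(n)\ll\log2n$, then each cumulant of $\qf$ has the form $c\log Q+c'+O_\eps(Q^{-2/3+\eps})$.
\end{corollary}

For comparison, Ustinov \cite{Ust} obtained the exponent $1/4$ for the variance of the number of steps, averaged over fractions which need not be reduced.

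When $\vth$ is trivial, the number $c_\ca=\phi_{\gamma_\ca}(\ca)$ depends only on the $\Gamma$-orbit of the cusp $\ca\in\R$, by the cocycle relation. These finitely many numbers often decide the limit law.

\begin{corollary}\label{cor:cauchy}
Assume $(H_\kappa)$, with $d=1$ and $\vth$ trivial. If some $c_\ca$ is non-zero, then $\qf/\log Q$ converges to a Cauchy law of scale $2\vol(\Gamma\backslash\HH)^{-1}\sum_\ca|c_\ca|$, the sum being over the orbits of cusps. If all $c_\ca$ vanish and $\kappa>\frac12$, then Theorem \ref{th:laws}(b) applies.
\end{corollary}

For Dedekind sums $|c_\ca|=1/12$, and we recover the scale $1/(2\pi)$ found by Vardi \cite{Var}.

\subsection{Overview}

As in \cite{BV,BDL}, we study the quasi-inverse of a transfer operator $\LL_{s,t}$. Dolgopyat's method is replaced by an almost orthogonality argument. By discreteness of $\Gamma$, the poles of the inverse branches of a given size are well spaced, and this gives square-root cancellation for large $\Im s$. For smooth weights and finitely many branches, this mechanism is that of Tsujii \cite{Tsu} and Arnoldi--Faure--Weich \cite{AFW}. Grouping branches by size is also known, see \cite{DZ}.

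Our weights are rough and we have infinitely many branches. We split the generating series into Dirichlet polynomials, each with a trivial bound $A$ and an oscillatory bound $B|\Im s|^{1/2}$. Neither bound need be summable, but $A^{1-2\theta}B^{2\theta}$ is, on $\Re s>1-\theta$. A single unsmoothing would then give only $\delta<2\theta/(1+\theta)$. We reach $2\theta$ by unsmoothing each polynomial at its own scale.

The moment conditions disappear because $\phi_{\gamma^n}$, for $\gamma$ parabolic, is a sum of values of the single H\"older function $\phi_\gamma$ along a contracting orbit.

\subsubsection*{Organisation of the paper}
Section \ref{sec:markov} introduces Markov systems, and Section \ref{sec:coding} constructs one from $\Gamma$. Sections \ref{sec:transfer} and \ref{sec:large} treat the transfer operator for bounded and for large $\Im s$. Theorems \ref{th:main} and \ref{th:bdl} are proved in Section \ref{sec:char}, Theorem \ref{th:laws} in Section \ref{sec:eigen}, and Theorem \ref{th:opt} in Section \ref{sec:opt}.

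\subsection*{Notations}
We write $s=\sigma+i\tau$ and $\mathrm e(x)=e^{2\pi ix}$, and $\|\cdot\|_{(\kappa)}$ is the H\"older semi-norm. Implied constants may depend on the Markov system, the costs, the exponents and a bound for $|t|$.

\section{Metric properties of inverse branches}\label{sec:markov}

Consider finite sets of states $\varnothing\ne\cA_0\subset\cA$ and non-trivial compact intervals $I_a\subset\R$ for $a\in\cA$. Let $I$ be their formal disjoint union, and $I^0$ the part indexed by $\cA_0$. Consider also a countable set $\cH$ of \emph{branches}. Each is a map $h:I_b\to I_a$, with $b\in\cA_0$ and $a\in\cA$, given by an element of $\Gamma$.

Let $\cH^n$ be the set of composable \emph{words} $w=h_1\cdots h_n$, where $\cH^0$ consists of the identities of the $I_a$. We denote by $|w|$ the length of the image of $w$. We say that $w$ has \emph{size} $D$ if $1/(2D)<|w|\le1/D$. These data form a \emph{Markov system of exponent $\beta\in(0,\frac12]$} if the following hold.
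\begin{itemize}
\item[(M1)] There are at least two branches into each $I_a$. Their images have disjoint interiors and cover almost all of $I_a$.
\item[(M2)] For all $a,b\in\cA_0$, there is a word from $I_b$ to $I_a$.
\item[(M3)] We have $\dist(w^{-1}\infty,\Dom w)\gg1$ for all words $w$.
\item[(M4)] We have $\sum_{h\in\cH}|h|^\sigma<\infty$ for $\sigma>1-\beta$.
\end{itemize}
Fix $y_b\in I_b$ for each $b$. For $w$ with domain $I_b$, put $\varpi_w=1/(y_b-w^{-1}\infty)$. By (M3), $\varpi_w\ll1$.

\begin{lemma}\label{lem:metric}\
\begin{enumerate}[(i)]
\item We have $|w''|\ll w'\asymp|w|$ on $\Dom w$, and $|vw|\asymp|v||w|$.
\item For some $\rho<1$, we have $|wh|\le\rho|w|$ for all words $w$ and branches $h$.
\item Among the words of domain $I_b$ and size $D$, only $O(1)$ have $\varpi_w$ in any given interval of length $1/D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from $w''(y)/w'(y)=-2/(y-w^{-1}\infty)$. By (M1), the image of a branch omits a part of its target of measure $\gg1$, which gives (ii).

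Two words with the same domain, target and matrix have the same image. One is then a prefix of the other by (M1), and they are equal by (ii). Each point of $\Gamma i$ is therefore of the form $w^{-1}i$ for $O(1)$ words. Comparing poles and values at $\infty$, we have
$$\frac1{y_b-w^{-1}z}=\varpi_w+\frac{w'(y_b)}{w(y_b)-z}.$$
At $z=i$ the right-hand side has real part $\varpi_w+O(1/D)$ and imaginary part $\asymp1/D$. Since $z\mapsto1/(y_b-z)$ is an isometry, the points $w^{-1}i$ in (iii) lie in a hyperbolic ball of bounded radius. Such a ball contains $O(1)$ points of $\Gamma i$.
\end{proof}

A \emph{cost} is a family of $\kappa$-H\"older maps $\phi_h:\Dom h\to\R^d$. We extend it to words by $\phi_{vw}=\phi_w+\phi_v\circ w$, and set
$$u_w=e^{i\ip{t,\phi_w}},\qquad H_w=(1+\|\phi_w\|_{(\kappa)})^{1/\kappa}.$$
Then $|u_w(x)-u_w(y)|\ll\min(1,H_w|x-y|)^\kappa$. By Lemma \ref{lem:metric},
\begin{equation}\label{eq:holderword}
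\|\phi_{h_1\cdots h_n}\|_{(\kappa)}\ll\sum_{j\le n}\rho^{\kappa(n-j)}\|\phi_{h_j}\|_{(\kappa)}.
\end{equation}
We call $\theta$ \emph{admissible} if
\begin{equation}\label{eq:adm}
0<\theta<\min\Big(\kappa,\frac\beta{1+\beta}\Big)\qquad\text{and}\qquad\sum_{h\in\cH}|h|^{1-\theta}H_h^\theta<\infty.
\end{equation}
In particular $\theta<\frac13$. Given $\psi,\varrho\in C^1(I)$ with $\varrho>0$, and $y\in I$, we shall estimate
$$S(X,t;y)=\sum_{\substack{w:\ y\in\Dom w\\ w'(y)\varrho(wy)\ge1/X}}\psi(wy)u_w(y).$$

\section{A cuspidal acceleration}\label{sec:coding}

The following coding is modelled on the cutting sequences of Series \cite{Ser}. It plays the role of the accelerations in \cite[Section 3]{BDL}.

\subsection{Marked arcs}

There is a locally finite $\Gamma$-invariant tessellation of $\HH$ by finite-sided ideal polygons, with finitely many orbits of edges, whose vertices are exactly the cusps. It is given by the convex hull construction of Epstein and Penner \cite{EP}, applied to a torsion-free subgroup of finite index and a $\Gamma$-invariant family of horoballs.

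An \emph{arc} is either of the two closed arcs of $\mathbb P^1(\R)$ cut out by an edge. Arcs have trivial stabilizers. The tile adjacent to the edge of $J$, on the side of $J$, cuts $J$ into at least two arcs, its \emph{successors}. Every arc properly contained in $J$ is reached from $J$ by a unique chain of successors.

A \emph{marked arc} is an arc with a chosen endpoint. We mark the rightmost successor of any arc at its right end, and all other successors at their left end. A marked arc $J$ then has exactly one successor $J^+$ with the same mark. The \emph{children} of $J$ are those successors of $J,J^+,J^{++},\dots$ whose mark differs from that of $J$. Iterated children are \emph{descendants}. Thus an arc in a chain starting from $J$ is a descendant exactly when its mark differs from that of its predecessor.

The stabilizer of the mark of $J$ shifts the edges ending there. It has a generator $\gamma$ for which $\gamma J$ is one of $J^+,J^{++},\dots$, so the children of $J$ form finitely many sequences $(\gamma^nJ_i)_{n\ge0}$. They tile $J$ minus its mark. A child containing the other end of $J$ is marked there, so all grandchildren lie in the interior of $J$.

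\begin{lemma}\label{lem:cusps}
Let $J=[l,r]$ be a marked arc. Each cusp $x\in[l,r)$ is the mark of exactly one left-marked arc among $J$ and its descendants. The same holds for $(l,r]$ and right-marked arcs.
\end{lemma}

\begin{proof}
The arcs contained in $J$ with left end $x$ form a chain $J_1\supset J_2\supset\cdots$ of leftmost successors. All are marked at $x$, except possibly $J_1$. Either $J_1=J$, or $x$ is interior to the predecessor of $J_1$. So the first $J_i$ marked at $x$ is $J$ or a descendant, and the later ones are not. The other case is identical.
\end{proof}

\subsection{The Markov system}

The maximal arcs contained in $\R$ form a locally finite tiling of $\R$. We call their successors \emph{roots}. Two marked arcs $J,J'\subset\R$ are \emph{equivalent} if $J'=\gamma J$, marks included, for some $\gamma\in\Gamma$ with $\vth_\gamma=1$ on $J$. By the cocycle rule, each $\Gamma$-orbit splits into at most $|\Theta|$ classes.

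Let $(I_a)_{a\in\cA_0}$ be any representatives of the classes which contain a descendant of a root. Let $(I_a)_{a\in\cA\smallsetminus\cA_0}$ be the roots meeting the support of $\psi$, and let $y_a$ be the mark of $I_a$. Each child of $I_a$ is uniquely of the form $hI_b$, with $b\in\cA_0$ and $\vth_h=1$ on $I_b$. These maps $h$ are the branches, so the non-empty words into $I_a$ correspond to its descendants.

Replacing the above generator by a power, we find a parabolic $\gamma_a$ fixing $y_a$, with $\gamma_aI_a\subset I_a$ and $\vth_{\gamma_a}=1$ on $I_a$. The branches into $I_a$ are then
\begin{equation}\label{eq:branches}
h=\gamma_a^ng\qquad(n\ge0,\ g\in\mathcal G_a),
\end{equation}
for a finite set $\mathcal G_a$ of branches. The image of $g$ avoids $y_a$, so $|\gamma_a^ng|\asymp(1+n)^{-2}$.

\begin{proposition}\label{prop:system}
This is a Markov system of exponent $\frac12$.
\end{proposition}

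\begin{proof}
We have checked (M1) and (M4). For (M2), we may suppose that $I_b$ descends from a root, which is a successor of a maximal arc $J_0\subset\R$. Let $L$ be a compact interval containing $J_0\cup I_a$. A high power of a suitable hyperbolic element gives $\gamma$ with $\gamma L\subset I_a$. After replacing $\gamma$ by $\gamma^{|\Theta|}$, we also have $\vth_\gamma=1$ on $L$. The chain from $I_a$ to $\gamma I_b$ passes through $\gamma J_0$, and beyond that point its marks are transported by $\gamma$. So $\gamma I_b$ is a descendant of $I_a$.

For (M3), let $w$ have domain $I_b$. If its last letter is $\gamma_c^ng$ with $n\ge1$, put $v=\gamma_cg$. If its last two letters are $\gamma_c^n\tilde g$ and $g$, put $v=\tilde gg$. Only finitely many words are of neither type. The map $v$ belongs to a finite set and sends $I_b$ into the interior of $I_c$, while $wv^{-1}$ sends $I_c$ into $\R$. So $w$ has no pole in the neighbourhood $v^{-1}I_c$ of $I_b$.
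\end{proof}

\begin{lemma}\label{lem:costs}
Assume $(H_\kappa)$ with $\kappa\le\frac13$, and take the period functions as costs. For $h=\gamma_a^ng$ and $y\in\Omega\cap\Dom h$, we have
$$\|\phi_h\|_{(\kappa)}\ll(1+n)^{1-2\kappa},\qquad\qf(hy)-\qf(y)-\phi_h(y)\ll(1+n)^{1-2\kappa}q(y)^{-2\kappa}.$$
Every $\theta\in(0,\kappa)$ is admissible.
\end{lemma}

\begin{proof}
We have $\phi_h=\phi_g+\sum_{j<n}\phi_{\gamma_a}\circ\gamma_a^jg$. Apply $(H_\kappa)$ to $g$ on its domain and to $\gamma_a$ on $I_a$. Both bounds follow from $(\gamma_a^jg)'\asymp(1+j)^{-2}$ and \eqref{eq:q}. Finally $|h|^{1-\theta}H_h^\theta\ll(1+n)^{-2+\theta/\kappa}$.
\end{proof}

\section{Transfer operators}\label{sec:transfer}

Fix a Markov system, a cost and an admissible $\theta$. Let $C^\theta$ be the space of complex functions on $I$ which are $\theta$-H\"older on each $I_a$. Put $\LL_wf=(w')^su_w\cdot f\circ w$ on $\Dom w$, and $\LL_wf=0$ elsewhere. Let $\LL_{s,t}=\sum_{h\in\cH}\LL_h$ and $\LL=\LL_{1,0}$.

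\begin{lemma}\label{lem:low}
Let $\sigma>1-\theta$.
\begin{enumerate}[(i)]
\item The operator $\LL_{s,t}$ on $C^\theta$ is holomorphic in $s$, is norm-continuous in $(s,t)$, and has essential spectral radius less than $1$. The map $s\mapsto(1-\LL_{s,t})^{-1}$ is meromorphic. For $\sigma>1$ it is holomorphic and given pointwise by $\sum_w\LL_w$.
\item If $\nu\in(C^\theta)^*$ satisfies $\nu\LL_{s,t}=\nu$ and vanishes on smooth functions, then $\nu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally uniformly, $\|\LL_h\|\ll|h|^\sigma H_h^\theta$, so the series converges normally. Since $\sum_{w\in\cH^n}|w|\ll1$, we have
\begin{equation}\label{eq:LY}
\|\LL_{s,t}^nf\|_{C^\theta}\le C\rho^{n(\sigma+\theta-1)}\|f\|_{(\theta)}+C_{n,s}\|f\|_\infty.
\end{equation}
By Hennion's theorem \cite{Hen93}, the essential spectral radius is at most $\rho^{\sigma+\theta-1}$. So $1-\LL_{s,t}$ is Fredholm of index $0$. For $\sigma>1$ it is injective, because $\|\LL_{s,t}^nf\|_\infty\ll\rho^{n(\sigma-1)}\|f\|_\infty$. The analytic Fredholm theorem gives (i).

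For (ii), take smooth $f_j\to f$ uniformly, with $\|f_j\|_{(\theta)}\le\|f\|_{(\theta)}$. Apply \eqref{eq:LY} to $\nu(f)=\nu\LL_{s,t}^n(f-f_j)$, and let $j$ and then $n$ tend to infinity.
\end{proof}

We call the poles of $(1-\LL_{s,t})^{-1}$ \emph{resonances}. They are the points at which $\LL_{s,t}$ has a non-zero fixed vector, or equivalently a non-zero fixed functional. By (ii), they do not depend on the choice of the admissible $\theta>1-\sigma$.

\begin{lemma}\label{lem:rpf}
The number $1$ is an algebraically simple eigenvalue of $\LL$. Its eigenfunction $\xi$, normalized by $\int\xi=1$, is positive on $I^0$ and zero elsewhere. The spectral projector is $\Pi f=\xi\int f$.
\end{lemma}

\begin{proof}
Since $\int\LL f=\int f$, there is a fixed vector $f\ne0$, and it is supported on $I^0$. We have $|f|\le\LL|f|$ with equal integrals, so $|f|$ is fixed too. If $f$ vanished at some $y\in I^0$, it would vanish at all the points $wy$, which are dense by (M1) and (M2). So the fixed space is a line. There is no Jordan block, because $\int\xi\ne0$.
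\end{proof}

Define $\cF$ and $\Phi$ almost everywhere on $I^0$ by $\cF(hy)=y$ and $\Phi(hy)=\phi_h(y)$. The probability $\xi\df x$ is $\cF$-invariant, and $\E$ denotes its expectation. The constant $\fd=\E(\log\cF')$ is positive, since $n\fd=\E\log(\cF^n)'\to\infty$.

Near $(1,0)$, the operator $\LL_{s,t}$ has a simple eigenvalue $\lambda(s,t)$ close to $1$, with projector $\Pi_{s,t}$. Both are continuous in $(s,t)$ and holomorphic in $s$, and $\partial_s\lambda(1,0)=-\fd$. By Rouch\'e's theorem, for small $t$ there is exactly one resonance $s_0(t)$ near $1$. It is simple and depends continuously on $t$.

The next statement belongs to the circle of ideas of Mayer \cite{May}, Pollicott \cite{Pol} and Morita \cite{Mor}. See \cite{Bau} for the Gauss map on H\"older spaces. We give a direct proof for our coding.

\begin{proposition}\label{prop:laplace}
For the system of Section \ref{sec:coding} with trivial $\vth$, let $s$ be a resonance at $t=0$ with $\sigma>\frac23$. Then $s(1-s)$ is an eigenvalue of the Laplacian on $L^2(\Gamma\backslash\HH)$. In particular $s=1$ or $\sigma\le s_1$.
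\end{proposition}

\begin{proof}
We first check that every marked arc $J$ is a $\Gamma$-translate of some $I_a$ with $a\in\cA_0$. Indeed $J$, with its mark, is a successor of an arc $J'$ ending at that mark. Mark $J'$ at its other end and repeat, to get $J''$. If $\gamma J''$ lies in a root, then $\gamma J$ is a descendant of this root.

Let $\nu=(\nu_a)$ be a non-zero fixed functional, and let $K(z,x)=\Im z/|z-x|^2$, so that $\gamma'(x)K(z,\gamma x)=K(\gamma^{-1}z,x)$. For $J=\gamma I_a$ with $a\in\cA_0$, put
$$\Psi_J(z)=\nu_a\big(K(\gamma^{-1}z,\cdot)^s\big).$$
This is a Laplace eigenfunction with eigenvalue $s(1-s)$, and $\Psi_{\gamma J}(\gamma z)=\Psi_J(z)$. The equation $\nu\LL_{s,0}=\nu$ says that $\Psi_J$ is the sum of the $\Psi_{J'}$ over the children of $J$. Comparing with the same identity for $J^+$, we see that $\Psi_J$ is also the sum over the successors of $J$. In particular it does not depend on the mark.

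Let $\bar J$ be the other arc cut out by the edge of $J$. Then $\Psi=\Psi_J+\Psi_{\bar J}$ is the same for all sides of a tile. It is therefore independent of $J$, and $\Gamma$-invariant. Given a cusp $\ca$, take $J$ and $\bar J$ both marked at $\ca$ and expand over their children. For $y=\Im z\ge1$, this gives
$$\Psi(\fs_\ca z)\ll\sum_{n\in\Z}y^\sigma|z+n|^{-2\sigma}\ll y^{1-\sigma}.$$
So $\Psi\in L^2(\Gamma\backslash\HH)$.

Suppose that $\Psi=0$. Let $f$ be smooth with support in the interior of $I_a$, where $a\in\cA_0$. As $y\to0$,
$$y^{s-1}\int f(x)\Psi_{I_a}(x+iy)\df x\longrightarrow\nu_a(f)\int_\R\frac{\df v}{(1+v^2)^s},$$
and the last integral is a non-zero quotient of gamma values. The same expression with $\bar I_a$ in place of $I_a$ is $O(y^{2\sigma-1})$. So $\nu_a(f)=0$.

On smooth functions, $\nu_a$ is thus a distribution supported on $\partial I_a$. It is continuous for the $C^\theta$ norm with $\theta<1$, so it is a combination of two Dirac masses. Grandchildren lie in the interior, so the identity $\nu=\nu\LL_{s,0}^2$ also expresses it as a finite measure carried by the interior of $I_a$. Hence $\nu$ vanishes on smooth functions, contradicting Lemma \ref{lem:low}(ii).
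\end{proof}

\section{Estimates for large twists}\label{sec:large}

\subsection{Words of one size}

Let $\frac12\le\sigma\le3$ and $T=|\tau|\ge1$. For $f\in C^1(I)$ and $M>0$, put
$$\|f\|_{[M]}^2=M\|f\|_2^2+M^{-1}\|f'\|_2^2,\qquad\cN(f)=\inf_{M\ge T}\|f\|_{[M]}.$$
We shall not need a triangle inequality for $\cN$. We use three elementary facts:
\begin{itemize}
\item $\|f\|_\infty\ll\|f\|_{[M]}$ if $M\ge1$;
\item $\|f\|_{[M']}\le(M'/M)^{1/2}\|f\|_{[M]}$ if $M'\ge M$;
\item $\|gf\|_{[M]}\ll\|f\|_{[M]}$ if $g\ll1$ and $g'\ll M$.
\end{itemize}

\begin{lemma}\label{lem:osc}
Let $D\ge2$ and $\Lambda\ge1$. Consider $pD$ words of size $D$ whose images have disjoint interiors, so that $p\ll1$. Let $\alpha_w\in C^1(\Dom w)$ satisfy $|\alpha_w|\le1$ and $|\alpha_w'|\le\Lambda$, and put $\MM f=\sum_w(w')^s\alpha_w\cdot f\circ w$. Then
\begin{align}
\|\MM f\|_\infty&\ll D^{1-\sigma}p\,\|f\|_\infty,\label{eq:triv}\\
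\cN(\MM f)&\ll D^{1-\sigma}(p^{1/2}+p\Lambda^{1/2})\,\cN(f),\label{eq:rare}\\
\cN(\MM f)&\ll D^{1/2-\sigma}(\log D)^{1/2}\,\cN(f)\qquad\text{if }T\ge D\Lambda.\label{eq:orth}
\end{align}
\end{lemma}

\begin{proof}
The first bound is clear. Fix $M\ge T$, and put $m=M/D$ and $f_w=f\circ w$. By a change of variables and disjointness,
\begin{equation}\label{eq:disj}
\sum_w\|f_w\|_{[m]}^2\ll\|f\|_{[M]}^2.
\end{equation}

Let $M'=\max(T,m,\Lambda)$, so that $\|D^\sigma\MM f\|_{[M']}\ll\sum_w\|f_w\|_{[M']}$. If $\Lambda\le\max(T,m)$, then $m\le M'\le Dm$, and so $\|f_w\|_{[M']}\le D^{1/2}\|f_w\|_{[m]}$. By \eqref{eq:disj} and Cauchy--Schwarz, the sum is $\ll Dp^{1/2}\|f\|_{[M]}$. Otherwise $M'=\Lambda$, and
$$\|f_w\|_{[\Lambda]}^2\ll\Lambda\|f\|_\infty^2+\|f_w\|_{[m]}^2\ll\Lambda\|f\|_{[M]}^2.$$
The sum is then $\ll Dp\Lambda^{1/2}\|f\|_{[M]}$. This proves \eqref{eq:rare}.

Now let $T\ge D\Lambda$, so that $m\ge\Lambda$. Put $\ell_w=\log w'$ and $g_w=(Dw')^\sigma\alpha_wf_w$. Then $D^\sigma\MM f=G:=\sum_we^{i\tau\ell_w}g_w$, and \eqref{eq:disj} holds with $g_w$ in place of $f_w$. If $m\ge T$, then
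$$\cN(G)\le\|G\|_{[m]}\ll\sum_w\|g_w\|_{[m]}\ll D^{1/2}\|f\|_{[M]}.$$
Suppose that $m<T$. For $v,w$ with the same domain $I_b$, we have
$$\ell_v'(y)-\ell_w'(y)=\frac{-2(\varpi_v-\varpi_w)}{(1+\varpi_v(y-y_b))(1+\varpi_w(y-y_b))}.$$
The reciprocal of this function and the derivative of that reciprocal are both $O(|\varpi_v-\varpi_w|^{-1})$. Either by Cauchy--Schwarz or by one integration by parts,
$$\int e^{i\tau(\ell_v-\ell_w)}g_v\overline{g_w}\ll\|g_v\|_{[m]}\|g_w\|_{[m]}\min\Big(\frac1m,\frac1{T|\varpi_v-\varpi_w|}\Big).$$
Since $1/m\le D/T$, Lemma \ref{lem:metric}(iii) shows that the sum of this minimum over $v$ is $O(T^{-1}D\log D)$. Hence
\begin{equation}\label{eq:sieve}
T\|G\|_2^2\ll D\log D\sum_w\|g_w\|_{[m]}^2.
\end{equation}
Next, $G'=i\tau\sum_we^{i\tau\ell_w}\ell_w'g_w+\sum_we^{i\tau\ell_w}g_w'$. As $\ell_w'$ and $\ell_w''$ are bounded, we may apply \eqref{eq:sieve} to the first sum. For the second we use Cauchy--Schwarz and $m<T$. It follows that $T^{-1}\|G'\|_2^2$ obeys the same bound as \eqref{eq:sieve}, and \eqref{eq:orth} follows.
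\end{proof}

\subsection{Decomposition of the generating series}

The Dirichlet series associated with $S(X,t;y)$ is
$$\fS(s)=\sum_w\LL_w[\psi\varrho^s](y)=(1-\LL_{s,t})^{-1}[\psi\varrho^s](y).$$
A \emph{Dirichlet polynomial} is a finite sum $F(s)=\sum a_nN_n^{-s}$ with $N_n>0$. A \emph{majorant} of $F$ is a sum $F^+(s)=\sum a_n^+N_n^{-s}$ with $a_n^+\ge|a_n|$.

\begin{proposition}\label{prop:dec}
Let $1-\theta<\sigma_1<1$, and let $t$ range over a bounded set. There is $T_0\ge1$, independent of $t,\psi,\varrho,y$, with the following property. There are Dirichlet polynomials $F_j$ and majorants $F_j^+$, with $\sum_jF_j^+(2)<\infty$ and $\fS=\sum_jF_j$ as Dirichlet series. For $\sigma_1\le\sigma\le3$ and $|\tau|\ge T_0$ they satisfy
\begin{equation}\label{eq:AB}
F_j^+(\sigma)\le A_j,\qquad|F_j(s)|+|F_j^+(s)|\le B_j|\tau|^{1/2},
\end{equation}
where $\sum_jA_j^{1-2\theta}B_j^{2\theta}\ll_{\psi,\varrho}1$, uniformly in $t$ and $y$.
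\end{proposition}

\begin{proof}
Let $R$ be a large power of $2$. Dependence on $R$ is always indicated. A \emph{block} is a word $h_1\cdots h_n$ with $|h_1\cdots h_n|\le1/R<|h_1\cdots h_{n-1}|$. The images of the blocks have disjoint interiors. Every word is uniquely a product of blocks followed by an element of the finite set $\mathcal V=\{v:|v|>1/R\}$.

Let $D\ge R$ and $H\ge1$ be powers of $2$. Let $\mathcal B(D,H)$ be the set of blocks of size $D$ with $H\le H_w<2H$, and write its cardinality as $pD$. By \eqref{eq:adm}, each letter $h$ of such a block has $H_h^\theta\ll|h|^{-1}\ll D$. So $H\ll D^{1/\theta}$ by \eqref{eq:holderword}, and only $O(\log D)$ values of $H$ occur for each $D$. Each block is $w=vh$ with $v\in\mathcal V$, so that $|w|\asymp_R|h|$ and $H_w\ll_RH_h$. Since $\theta/(1-\theta)<\beta$, we deduce from (M4) and \eqref{eq:adm} that
\begin{equation}\label{eq:p}
p^{1-\theta}\ll_RD^{-\theta},\qquad pH^\theta\ll_RD^{-\theta}.
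\end{equation}

For $w\in\mathcal B(D,H)$, extend $u_w$ continuously to $\R$ by constants, and let $u_w^\Lambda(y)$ be its mean over $[y-1/\Lambda,y+1/\Lambda]$. Put $u_{w,H}=u_w^H$, and $u_{w,\Lambda}=u_w^\Lambda-u_w^{\Lambda/2}$ for $\Lambda=2H,4H,\dots$. Then $u_w=\sum_\Lambda u_{w,\Lambda}$, and
$$|u_{w,\Lambda}|\le a,\qquad|u_{w,\Lambda}'|\le a\Lambda,\qquad\text{where }a=C_1(H/\Lambda)^\kappa.$$
For $k=(D,H,\Lambda)$, let $\MM_kf=\sum_{w\in\mathcal B(D,H)}(w')^su_{w,\Lambda}\cdot f\circ w$. Define $\MM_k^+$ in the same way, with the constant $a$ in place of $u_{w,\Lambda}$. For both operators, the three bounds of Lemma \ref{lem:osc} hold with the respective factors
\begin{gather*}
A(k)=CaD^{1-\sigma_1}p,\qquad B'(k)=CaD^{1-\sigma_1}(p^{1/2}+p\Lambda^{1/2}),\\
B''(k)=CaD^{1/2-\sigma_1}(\log D)^{1/2}.
\end{gather*}
Put $\eta=\sigma_1+\theta-1>0$. Summing over $\Lambda$ and $H$, we get
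$$\sum_kA(k)^{1-2\theta}B''(k)^{2\theta}\ll\sum_{D\ge R}D^{-\eta}(\log D)^2.$$
We fix $R$ so large that the left-hand side is at most $\frac14$. We also require that the norms of the $\MM_k^+$ on bounded functions at $s=2$, whose sum is $O(1/R)$, add up to at most $\frac12$. By \eqref{eq:p}, and since $\theta<\kappa$,
$$\sum_kA(k)^{1-2\theta}B'(k)^{2\theta}\ll\sum_{D,H}D^{1-\sigma_1}(p^{1-\theta}+pH^\theta)\ll_R\sum_DD^{-\eta}\log D<\infty.$$
Choose a finite set $\mathcal K$ of indices outside which the sum on the left is at most $\frac14$. Let $T_0\ge D\Lambda$ for all $k\in\mathcal K$. Put $B(k)=B''(k)$ for $k\in\mathcal K$, and $B(k)=B'(k)$ otherwise. For $|\tau|\ge T_0$, the operators $\MM_k$ and $\MM_k^+$ multiply $\cN$ by at most $B(k)$, and
\begin{equation}\label{eq:half}
\sum_kA(k)^{1-2\theta}B(k)^{2\theta}\le\tfrac12.
\end{equation}

For $j=(k_1,\dots,k_n,v)$, with $n\ge0$ and $v\in\mathcal V$, put
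$$F_j(s)=\LL_v\MM_{k_n}\cdots\MM_{k_1}[\psi\varrho^s](y).$$
Obtain $F_j^+$ by replacing $u_v$, $\MM_k$ and $\psi$ by $1$, $\MM_k^+$ and $\|\psi\|_\infty$. Then $\sum_jF_j^+(2)<\infty$ and $\fS=\sum_jF_j$. We have $\cN(\psi\varrho^s),\cN(\varrho^s)\ll|\tau|^{1/2}$ and $\|f\|_\infty\ll\cN(f)$. So \eqref{eq:AB} holds with $A_j=C_2\prod_iA(k_i)$ and $B_j=C_2\prod_iB(k_i)$, where $C_2=C_2(R,\psi,\varrho)$. The last claim follows from \eqref{eq:half}.
\end{proof}

\begin{corollary}\label{cor:res}
The series $\sum_jF_j$ converges locally uniformly to $\fS$ for $\sigma_1\le\sigma\le3$ and $|\tau|>T_0$, and this region contains no resonance. There is $s_*<1$, depending only on the Markov system, such that at $t=0$ the only resonance with $\sigma>\max(s_*,\frac1{1+\beta})$ is $s=1$.
\end{corollary}

\begin{proof}
We have $|F_j(s)|\le\min(A_j,B_j|\tau|^{1/2})\le A_j^{1-2\theta}B_j^{2\theta}|\tau|^\theta$, so $\fS$ has no pole in the region. Let $\mathscr P$ be the leading Laurent coefficient of the quasi-inverse at a resonance there. For each $y$, the functional $f\mapsto\mathscr Pf(y)$ is fixed by $\LL_{s,t}$. Taking $\varrho=1$, we see that it vanishes on $C^1(I)$. By Lemma \ref{lem:low}(ii) we get $\mathscr P=0$, which is absurd.

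For the zero cost, every $\theta<\beta/(1+\beta)$ is admissible. It therefore remains to exclude a resonance $1+i\tau$ with $\tau\ne0$ at $t=0$. Let $f$ be a fixed vector there. As in Lemma \ref{lem:rpf}, we may assume that $f=g\xi$ with $|g|=1$. Equality in the triangle inequality forces $(h')^{i\tau}g\circ h=g$ for all branches into $I^0$. Then $g^n\xi$ is fixed by $\LL_{1+in\tau,0}$ for all $n$, contradicting the first part.
\end{proof}

Fixed vectors are supported on $I^0$, so $s_*$ does not depend on the states outside $\cA_0$. In the situation of Proposition \ref{prop:laplace} we may take $s_*=s_1$.

\section{Estimation of the characteristic function}\label{sec:char}

\subsection{The sharp cut-off}

The following lemma is a form of Esseen's smoothing argument. Integrals over $\tau$ are principal values.

\begin{lemma}\label{lem:smooth}
Let $F$ be a Dirichlet polynomial with majorant $F^+$, and let $\frac12\le\sigma\le1$. Suppose that $F^+(\sigma)\le A$, and that $|F(s)|+|F^+(s)|\le B|\tau|^{1/2}$ for $|\tau|\ge T_0\ge1$. Then for all $X>0$,
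$$\int_{|\tau|\ge T_0}F(s)X^{i\tau}\frac{\df\tau}s\ll_{T_0}A\min(1,B/A)^{2/3}.$$
\end{lemma}

\begin{proof}
Since $1/s=1/(i\tau)+O(\tau^{-2})$, we have $\int_{|\tau|\ge T_0}e^{i\tau v}\df\tau/s\ll1$ uniformly in $v$. This gives the bound $O(A)$, which suffices unless $T:=(A/B)^{2/3}\ge T_0$.

In that case, let $W$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The part of the integral weighted by $W(\tau/T)$ is $O(BT^{1/2})$. By the same remark and two integrations by parts,
$$\int\big(1-W(\tau/T)\big)e^{i\tau v}\frac{\df\tau}s\ll(1+T|v|)^{-2}.$$
The remaining part is therefore
$$\ll\sup_v\sum_{|\log N_n-v|\le1/T}a_n^+N_n^{-\sigma}\ll\frac1T\int_{-T}^T|F^+(s)|\df\tau\ll_{T_0}\frac AT+BT^{1/2},$$
where the second step uses the positivity of Fej\'er's kernel. Both terms equal $A^{1/3}B^{2/3}$.
\end{proof}

\begin{theorem}\label{th:tech}
Consider a Markov system, a cost and an admissible $\theta$, and let $1-\theta<\sigma_1<1$. The following estimates hold uniformly for $X>0$ and $y\in I$.
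\begin{enumerate}[(i)]
\item For each $t$, there are finitely many resonances $z$ with $\Re z\ge\sigma_1$. If none has real part $\sigma_1$, then
$$S(X,t;y)=\sum_{\Re z>\sigma_1}\operatorname*{Res}_{s=z}\frac{\fS(s)X^s}s+O_t(X^{\sigma_1}).$$
\item If $\sigma_1>s_*$, then for some $t_0>0$ and uniformly for $|t|\le t_0$,
$$S(X,t;y)=c(t;y)X^{s_0(t)}+O(X^{\sigma_1}),$$
where $c$ is continuous and $c(0;y)=\fd^{-1}\xi(y)\int\psi\varrho$.
\end{enumerate}
\end{theorem}

\begin{proof}
The main terms are continuous in $X$, and $S$ is a right-continuous step function. We may therefore assume that $X$ is not a jump. Take $T_0$ larger than in Proposition \ref{prop:dec}, and let $\mathcal C$ be the polygonal path through $\sigma_1-iT_0$, $2-iT_0$, $2+iT_0$ and $\sigma_1+iT_0$.

Apply Perron's formula to each $F_j$, along $\mathcal C$ and the two half-lines $\sigma=\sigma_1$, $|\tau|\ge T_0$. Since $2\theta\le\frac23$, Lemma \ref{lem:smooth} bounds the contribution of the half-lines by $O(X^{\sigma_1}A_j^{1-2\theta}B_j^{2\theta})$. Summing over $j$ and using Corollary \ref{cor:res}, we obtain
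$$S(X,t;y)=\frac1{2\pi i}\int_{\mathcal C}\fS(s)X^s\frac{\df s}s+O(X^{\sigma_1}),$$
uniformly for bounded $t$. Moving $\mathcal C$ to the segment $[\sigma_1-iT_0,\sigma_1+iT_0]$ gives (i).

If $\sigma_1>s_*$, then $1-\LL_{s,0}$ is invertible on the closed rectangle, outside a small disc centred at $1$. By compactness, $1-\LL_{s,t}$ has a uniformly bounded inverse there for small $t$. The only possible pole is then $s_0=s_0(t)$, and (ii) follows with
$$c(t;y)=-\frac{\Pi_{s_0,t}[\psi\varrho^{s_0}](y)}{s_0\,\partial_s\lambda(s_0,t)}.\qedhere$$
\end{proof}

\subsection{Proofs of the asymptotic formulas}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $\kappa\le\frac13$. Use the system of Section \ref{sec:coding}, with $\varrho=1$, and with $\psi$ placed on the roots and extended by $0$ to $I^0$. Choose $\theta<\kappa$ and $\sigma_1$ with $\max(1-\theta,s_*)<\sigma_1<1-\delta/2$.

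Let $\cA_\cb$ be the set of left-marked states $b$ with $y_b\in\Omega$. Let $Y\subset I$ be the set of points $wy_b$ with $b\in\cA_\cb$. By Lemma \ref{lem:cusps} this representation is unique, and $Y\cap I_a$ is $\Omega\cap I_a$ without the right end of $I_a$. Define
$$\epsilon_t(y_b)=e^{i\ip{t,\qf(y_b)}},\qquad\epsilon_t(hy)=e^{i\ip{t,\qf(hy)}}-u_h(y)e^{i\ip{t,\qf(y)}}\qquad(b\in\cA_\cb,\ y\in Y).$$
Telescoping along the suffixes of each word and using \eqref{eq:q}, we obtain
$$\sum_{x\in\Omega_Q}\psi(x)e^{i\ip{t,\qf(x)}}=\sum_{y\in Y}\epsilon_t(y)\,S\big(Q^2/q(y)^2,t;y\big).$$
If $\qf$ is exact, only the points $y_b$ contribute. In general, Lemma \ref{lem:costs} and the bound $\min(1,v)\le v^{\theta/\kappa}$ give $\epsilon_t(\gamma_a^ngy)\ll(1+n)^{\theta/\kappa-2\theta}q(y)^{-2\theta}$. Since $\sigma_1+\theta>1$,
$$\sum_{y\in Y}|\epsilon_t(y)|q(y)^{-2\sigma_1}\ll1+\sum_{n\ge0}(1+n)^{-2+\theta/\kappa}\sum_w|w|^{\sigma_1+\theta}\ll1.$$
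By Theorem \ref{th:tech}(ii), our sum is therefore $c(t)Q^{2s_0(t)}+O(Q^{2\sigma_1})$ with $c$ continuous. Comparison with \eqref{eq:count} at $t=0$ shows that $c(0)>0$, and that
\begin{equation}\label{eq:mass}
\sum_{b\in\cA_\cb}\frac{\xi(y_b)}{q(y_b)^2}=\frac\fd{\pi\vol(\Gamma\backslash\HH)}.
\end{equation}
For small $t_0$ we have $2\Re s_0(t)-2\sigma_1>\delta$. So \eqref{eq:qp} holds with
$$U_1(t)=2(s_0(t)-1),\qquad U_2(t)=\log(c(t)/c(0)).$$
The assertion for arbitrary $t$ follows in the same way from Theorem \ref{th:tech}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bdl}]
We use the notation of \cite{BDL}. The states of $\cA_0$ are the pairs $(K_a,\vth)$ with $\vth\in\Theta$. The other states are the pairs $(J,\vth)$, where $J$ is the closure of a component of the complement of $K$ in the circle. An inverse branch $h$ of $\cF_K$, restricted to a component $K_b$ of its domain, sends $(y,\vth)$ to $(hy,\vth\vth_h(y))$ with cost $\vth\phi_h(y)$. We move each arc into $\R$ by the Cayley transform and an element of $\Gamma$.

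The axioms follow from these facts of \cite{BDL}, none of which involves the costs.
\begin{itemize}
\item The map $\cF_K$ is defined almost everywhere, and the maps $h$ enumerate its preimages without repetition (Section 3.1 and Lemma 3.1).
\item Its skew product with $\Theta$ is topologically mixing (Lemma 7.5).
\item Compositions of branches satisfy $|w''|\ll|w'|$ (Lemma 4.1).
\item The series $\sum_h\|h'\|_\infty^{\sigma_0}$ converges for some $\sigma_0<1$ (Proposition 5.5).
\end{itemize}
By H\"older's inequality, \eqref{eq:adm} holds whenever $\theta<\min(\kappa_0,\beta/(1+\beta))$ and $\theta/\beta+\theta/(\kappa_0\lambda)<1$.

Lemma 10.1 of \cite{BDL}, whose proof uses no moment condition, writes the generating series as a finite sum plus finitely many terms $\Upsilon(x)^{-2s}e^{i\ip{t,\vth\qf(x)}}\fS(s)$, with $\fS$ evaluated at $y=(x,\vth)$. Here $\varrho$ absorbs the changes of coordinates and the factor $|(x-1)/2|^{-2}$ on the support of $\psi$. We conclude from Theorem \ref{th:tech}(ii) as above, again with $U_1=2(s_0-1)$. The last assertion is proved in Section \ref{sec:eigen}, which applies to any Markov system.
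\end{proof}

\begin{lemma}\label{lem:cumulants}
Let $d=1$. Suppose that $\qf$ is exact and satisfies $(H_\kappa)$, or is as in Corollary \ref{cor:euclid}, and that $\|\phi_h\|_\infty\ll\log(2+1/|h|)$. If \eqref{eq:qp} holds with some exponent $\delta$, then each cumulant of $\qf$ is $c\log Q+c'+O_\eps(Q^{-\delta+\eps})$.
\end{lemma}

\begin{proof}
The series defining $\LL_{s,t}$ converges normally for complex $(s,t)$ near $(1,0)$. Only finitely many points $y$ contribute to $c(t)$, so $U_1$ and $U_2$ are holomorphic near $0$. Also $\qf\ll\log Q$ on the support of our probability. The function $\E_Q(e^{it\qf})e^{-U_1(t)\log Q-U_2(t)}-1$ is thus $O(Q^C)$ on a complex disc, and $O(Q^{-\delta})$ on its real diameter. By the two-constants theorem, it is $O(Q^{-\delta+\eps})$ on a smaller disc. Take logarithms and apply Cauchy's formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:euclid}]
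For $\PSL(2,\Z)$ and the Farey tessellation, there are two classes of marked arcs. They are represented by $I_+=[0,1]$ and $I_-=[-1,0]$, both marked at $0$. The branches are $y\mapsto1/(n-y)$ from $I_-$ to $I_+$, and $y\mapsto-1/(n+y)$ from $I_+$ to $I_-$, for $n\ge1$. Give them the constant cost $\phi(n)$. Every $\theta<\frac13$ is admissible, and $s_1=\frac12$.

Take $\psi=\mathbf 1_{I_+}$ and $\varrho=1$, and let $0_\pm$ be the mark of $I_\pm$. After removing the expansions which end with the digit $1$, the sum to be estimated is
$$\sum_\pm\Big(S(Q^2,t;0_\pm)-e^{i\ip{t,\phi(1)}}S(Q^2,t;\pm1)\Big)+O(1).$$
At $t=0$ it is asymptotic to $3Q^2/\pi^2$. Apply Theorem \ref{th:tech}(ii) and then Lemma \ref{lem:cumulants}.
\end{proof}

\section{Asymptotic behaviour of the leading eigenvalue}\label{sec:eigen}

For Birkhoff sums of Gibbs--Markov maps, an eigenvalue expansion of the type of Theorem \ref{th:laws}(a), and its use to characterize limit laws, are due to Gou\"ezel \cite{Gou}. We give a direct argument in our two-parameter setting.

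In this section we work on $I^0$, with the branches into $I^0$. Put $r=\log\cF'$, which is bounded below and has an exponential moment by (M4). Let
\begin{gather*}
z=\E(e^{i\ip{t,\Phi}}-1),\qquad\omega=|t|+\big(\E|e^{i\ip{t,\Phi}}-1|^2\big)^{1/2},\\
\omega_h=|t|+\|u_h-1\|_2,\qquad\omega_*=\sum_h|h|\,\omega_h\log(2H_h).
\end{gather*}
We have $\sum_h|h|\omega_h^2\ll\omega^2$ and $\sum_h|h|\log^2(2H_h)<\infty$. By Cauchy--Schwarz, the branches outside a large finite set contribute at most $\eps\omega$ to $\omega_*$. Since $\omega_h\ll_h|t|$, we get
\begin{equation}\label{eq:omega}
|z|\ll\omega_*\le\eps\omega+O_\eps(|t|).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:laws}]
(a) Let $\zeta=s_0(t)-1$ and $Z=e^{i\ip{t,\Phi}-\zeta r}-1$. Let $\xi_t$ be the fixed vector of $\LL_{1+\zeta,t}$ with $\int\xi_t=1$, so that $\xi_t\to\xi$ in $C^\theta$. Then
\begin{equation}\label{eq:fixed}
(1-\LL)(\xi_t-\xi)=\LL[Z\xi_t]=(\LL_{1+\zeta,t}-\LL_{1,t})\xi_t+\sum_hg_h,
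\end{equation}
where $g_h=h'(u_h-1)\cdot\xi_t\circ h$.

The operator $\RR=\frac12\sum_{n\ge0}(\frac{1+\LL}2)^n(1-\Pi)$ inverts $1-\LL$ on functions of mean zero. Its terms decay exponentially on $C^\theta$, by Lemmas \ref{lem:low} and \ref{lem:rpf}. They are uniformly bounded on $L^2$, since $\LL$ contracts $L^2(\df x/\xi)$. We have $\|g_h\|_2\ll|h|\omega_h$ and $\|g_h\|_{C^\theta}\ll|h|\omega_hH_h^\kappa$. Using the first bound for $n\ll\log(2H_h)$ and the second afterwards, we find
$$\|\RR g_h\|_2\ll|h|\,\omega_h\log(2H_h).$$
The first term on the right of \eqref{eq:fixed} is $O(|\zeta|)$ in $C^\theta$. Hence $\|\xi_t-\xi\|_2\ll\omega_*+|\zeta|$. Also $\|Z\|_2\ll\omega+|\zeta|$. Integrating \eqref{eq:fixed} gives
\begin{equation}\label{eq:zero}
0=\E(Z)+\int Z(\xi_t-\xi)=z-\fd\zeta+O\big((\omega+|\zeta|)(\omega_*+|\zeta|)\big).
\end{equation}
As $\omega$ and $\zeta$ tend to $0$ with $t$, this yields first $\zeta\ll\omega_*$, and then $\fd\zeta=z+O(\omega\omega_*)$. Now use \eqref{eq:omega} and $U_1=2\zeta$.

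(b) By the Cram\'er--Wold device, it is enough to treat scalar costs. Here $\omega\ll|t|$, so $\zeta=i\mu t/2+O(t^2)$. Put $\tilde\Phi=\Phi-\mu r/2$. Then $Z/t\to i\tilde\Phi$ in $L^2$.

Divide \eqref{eq:fixed} by $it$ and apply $\RR$. Each term on the right converges to a real function, and the tails of the series are uniformly small in $L^2$. So $(\xi_t-\xi)/t\to i\chi\xi$ in $L^2$ for some real $\chi$, and $\LL[(\tilde\Phi+\chi)\xi]=\chi\xi$. The first equality in \eqref{eq:zero} becomes
$$0=it\,\E(\Phi)-\fd\zeta-\tfrac12t^2\E(\tilde\Phi^2+2\tilde\Phi\chi)+o(t^2).$$
Since $\E((\tilde\Phi+\chi)\cdot\chi\circ\cF)=\E(\chi^2)$, we obtain
$$U_1(t)=i\mu t-\tfrac12\Sigma t^2+o(t^2),\qquad\Sigma=2\fd^{-1}\E\big((\tilde\Phi+\chi-\chi\circ\cF)^2\big).$$
The Gaussian limit follows from \eqref{eq:qp} and L\'evy's theorem.

Suppose that $\Sigma=0$. Then $\chi=\phi_w+\frac\mu2\log w'+\chi\circ w$ almost everywhere on $\Dom w$, for every word $w$. Fix $b$, and let $w$ run over the words of length $n$ with domain $I_b$. We have $\sum|w|\gg1$, because $\LL^n\xi=\xi$. We have $\sum|w|\,\|\phi_w\|_{(\kappa)}^{\theta/\kappa}\ll1$, by \eqref{eq:holderword} and \eqref{eq:adm}. Finally $\sum|w|\inf_c\|\chi\circ w-c\|_1\to0$ as $n\to\infty$, as one sees by approximating $\chi$ by continuous functions.

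There is thus a sequence of words along which $\|\phi_w\|_{(\kappa)}$ is bounded and $\inf_c\|\chi\circ w-c\|_1\to0$. So $\chi$ is an $L^1$-limit on $I_b$ of functions with bounded H\"older semi-norms, and it has a H\"older version.

Conversely, let $\tilde\Phi=\chi\circ\cF-\chi$ with $\chi$ H\"older. Decreasing $\theta$ if necessary, $e^{it\chi}\xi\in C^\theta$ is fixed by $\LL_{1+i\mu t/2,t}$. So $U_1(t)=i\mu t$ and $\Sigma=0$. The characteristic function of $\qf-\mu\log Q$ then converges near $0$ to the continuous function $e^{U_2}$, which implies tightness.

(c) By Fatou's lemma $|t|=o(\omega)$, and so $\omega_*=o(\omega)$. Both $\fd\zeta$ and $\log(1+z)$ therefore equal $z+o(\omega^2)$, while $\Re z=-(\frac12+o(1))\omega^2$. Let $n=\lfloor2\fd^{-1}\log Q\rfloor$. As $t\to0$ and $Q\to\infty$, the characteristic functions of $\qf$ and of $Z_Q$ are both of the form $\exp(nz+o(n\omega^2)+o(1))$. Their difference is
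$$o\big((1+n\omega^2)e^{-n\omega^2/4}\big)=o(1).$$
Take $t=v/b_Q$ with $v$ fixed, and apply L\'evy's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cauchy}]
We may assume that $\kappa<1$. For $h$ as in \eqref{eq:branches}, the sum in Lemma \ref{lem:costs} gives $\phi_h=n\phi_{\gamma_a}(y_a)+O((1+n)^{1-\kappa})$. Also $\fs_{y_a}^{-1}x=-q(y_a)^{-2}(x-y_a)^{-1}+O(1)$. Therefore
$$\Phi(x)=-\frac{c_{y_a}}{q(y_a)^2(x-y_a)}+O\big(|x-y_a|^{\kappa-1}\big)\qquad(x\in I_a).$$
If all $c_\ca$ vanish and $\kappa>\frac12$, then $\Phi\in L^2$.

In general the error term is integrable, and so is $(\xi(x)-\xi(y_a))/(x-y_a)$. Dropping the error term and replacing $\xi(x)$ by $\xi(y_a)$ thus changes $z$ by $iCt+o(t)$, with $C$ real. For some real $C_l$ we have
$$\int_0^l(e^{iv/x}-1)\df x=-\tfrac\pi2|v|-iv\log|v|+iC_lv+o(v).$$
The identity \eqref{eq:mass} holds for every orbit of cusps, and by Lemma \ref{lem:cusps} also for right-marked states. The terms in $t\log|t|$ therefore cancel, and
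$$z=iC't-\frac{\fd|t|}{\vol(\Gamma\backslash\HH)}\sum_\ca|c_\ca|+o(t).$$
Since $\E|e^{it\Phi}-1|^2=-2\Re z\ll|t|$, Theorem \ref{th:laws}(a) gives $U_1(t)=2z/\fd+o(t)$, and the claim follows.
\end{proof}

\section{Optimality of the exponent}\label{sec:opt}

We prove Theorem \ref{th:opt} by testing \eqref{eq:qp} on three kinds of exact forms. After a dilation, we may assume that the cusp $\infty$ has width $1$.

\subsection{The H\"older exponent}

Let $g$ be bounded and $\kappa$-H\"older on $\R$. Then $\qf=g|_\Omega$ satisfies $(H_\kappa)$, with bounded period functions. Put $\Delta_Q(g)=\E_Q(g)-\int g\psi/\int\psi$. This tends to $0$ by \eqref{eq:count}, so Lemma \ref{lem:cumulants} gives $\Delta_Q(g)\ll_{g,\eps}Q^{-\delta+\eps}$.

On the other hand, $g_Q=\min(1,\dist(\cdot,\Omega_Q))^\kappa$ has bounded norm and vanishes on $\Omega_Q$. Since $\Omega_Q$ has $O(Q^2)$ points in each unit interval, $|\Delta_Q(g_Q)|\gg Q^{-2\kappa}$. The Banach--Steinhaus theorem now forces $\delta\le2\kappa$.

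\subsection{The count of cusps}

The map $\qf=\log q$ is exact by \eqref{eq:q}. Fix a small $t\ne0$, and let $M(Q)=\int_0^QN(v)v^{it-1}\df v$. By partial summation,
$$\E_Q(q^{it})=Q^{it}\Big(1-\frac{itM(Q)}{QM'(Q)}\Big).$$
By \eqref{eq:count}, $QM'/M\to2+it$. So \eqref{eq:qp} implies $QM'/M=2+it+O(Q^{-\delta})$. Integrating, $M(Q)=cQ^{2+it}(1+O(Q^{-\delta}))$. Since $N=Q^{1-it}M'$, the error in \eqref{eq:count} is $O(Q^{2-\delta})$.

\subsection{Small eigenvalues}

Suppose that $\delta>2-2s_1$. As $\delta\le2\kappa\le1$, we have $s_1>\frac12$, so $s_1(1-s_1)$ is an eigenvalue. We use two periodic distributions on $\R$.

The first is $\cE_s=\sum_{x\in\Omega}q(x)^{-2s}\delta_x$. The count just obtained holds for every $\psi$, hence uniformly in some $C^k$ norm by the Banach--Steinhaus theorem. So $\cE_s$ continues holomorphically to $\sigma>1-\delta/2$, $s\ne1$. The Eisenstein series of $\cb$ equals $\cE_s(K(z,\cdot)^s)$, plus $y^s$ if $\cb\in\Gamma\infty$. At $s_1$ it is not $y^{s_1}$, which is not invariant. It is not $0$ either, because its constant term at $\cb$ contains $y^{s_1}$. Hence $\cE_{s_1}\ne0$.

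A real eigenfunction for $s_1(1-s_1)$ has a non-zero Fourier coefficient at $\infty$ of some index $m\ge1$. The second distribution is
$$\nu_s=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma,\ c\ne0}|c|^{-2s}\,\mathrm e(m\gamma\infty)\,\delta_{\gamma^{-1}\infty},$$
where $c$ is the lower left entry of $\gamma$. By Selberg \cite{Sel}, the Poincar\'e series $\sum_{\Gamma_\infty\backslash\Gamma}(\Im\gamma z)^s\mathrm e(m\gamma z)$ continues meromorphically to $\sigma>\frac12$ with values in $L^2(\Gamma\backslash\HH)$, and for this $m$ it has a simple pole at $s_1$.

Since $|\gamma z-\gamma\infty|\le c^{-2}y^{-1}$, this series differs from $\nu_s(K(z,\cdot)^s)$ by a function holomorphic in $\sigma>\frac12$, of polynomial growth as $y\to0$. For $n\ne0$, the $n$-th Fourier coefficient of $\nu_s(K(z,\cdot)^s)$ is $\hat\nu_s(n)|n|^{s-1/2}y^{1/2}K_{s-1/2}(2\pi|n|y)$ times a non-zero factor depending only on $s$, where $K_{s-1/2}$ is the Bessel function. For $n=0$ it is a non-zero multiple of $\hat\nu_s(0)y^{1-s}$. Integrating over $y\asymp1/(1+|n|)$, we see that the $\hat\nu_s(n)$ are meromorphic, with locally uniform polynomial growth in $n$. So $\nu_s$ is meromorphic in $\sigma>\frac12$, with a simple pole at $s_1$ of residue $\nu^*\ne0$.

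By periodicity, we can choose real $G_1,G_2\in C_c^\infty(\R)$ with disjoint supports such that $\nu^*(G_1)\cE_{s_1}(G_2)\ne0$. Put
$$G(v,x)=G_1(v)G_2(x)|x-v|^{2s_1},\qquad\qf(x)=\sum_{\gamma\in\Gamma}G(\gamma^{-1}\infty,\gamma^{-1}x).$$
Multiplying $G$ by a bump function of the position along the geodesic $(v,x)$, we see that $\qf(x)$ is the integral along the geodesic $(\infty,x)$ of a smooth compactly supported function on $\Gamma\backslash T^1\HH$. In particular $\qf\ll\log(2+q)$.

The difference $\qf(\gamma x)-\qf(x)$ compares the integrals along the geodesics $(\gamma^{-1}\infty,x)$ and $(\infty,x)$. Parametrize both by the horocycles at $x$, with time $u$. Locally uniformly in $x\in\R\smallsetminus\{\gamma^{-1}\infty\}$, the difference of the integrands vanishes for large negative $u$, is $O(e^{-u})$, and has $x$-derivative $O(e^u)$. Since $\int\min(e^{-u},\eta e^u)\df u\ll\eta^{1/2}$, the form $\qf$ is exact and satisfies $(H_{1/2})$.

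As in Lemma \ref{lem:costs}, $\|\phi_h\|_{(1/2)}\ll\log(2+n)$. Evaluating $\phi_h$ at one point of $\Omega$ gives the same bound for $\|\phi_h\|_\infty$. By Lemma \ref{lem:cumulants} and the count of cusps, the series
$$\mathcal Z(s)=\sum_{x\in\Omega}\psi(x)\qf(x)q(x)^{-2s}$$
continues holomorphically to $\sigma>1-\delta/2$, $s\ne1$. By linearity, this holds for every complex $\psi\in C_c^\infty(\R)$.

Choose $\psi$ with $\sum_{n\in\Z}\psi(x+n)=\mathrm e(mx)$. Unfolding with \eqref{eq:q}, we get $\mathcal Z(s)=\cE_s(W_s)$, where
$$W_s(x)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma,\ c\ne0}|c|^{-2s}\,\frac{G(\gamma^{-1}\infty,x)}{|x-\gamma^{-1}\infty|^{2s}}\,\mathrm e(m\gamma x).$$
Here $\gamma x=\gamma\infty-c^{-2}(x-\gamma^{-1}\infty)^{-1}$. So $W_s(x)$ differs from $\nu_s(G(\cdot,x)|x-\cdot|^{-2s})$ by a series which converges in $C_c^\infty(\R)$ for $\sigma>0$. It follows that $\mathcal Z$ has a pole at $s_1$, with residue $\nu^*(G_1)\cE_{s_1}(G_2)\ne0$. This contradiction completes the proof of Theorem \ref{th:opt}. \qed

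\end{document}
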